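\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\zz}{{\mathbb Z}}

\begin{document}

\title[Growth in Thompson's groups $F(p)$]{A short proof of the
Burillo--Guba growth theorems for Thompson's groups $F(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burillo and Guba determined the growth rate of the positive monoid of
the generalized Thompson's group $F(p)$, and gave a lower bound for the
growth rate of the whole group. We derive both theorems from the
presentation of $F(p)$, using one family of words. Lengths of positive
elements are found by counting pushes onto a stack, and the lower bound
is found by inclusion--exclusion. No classification of carets,
rewriting system or automaton is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The groups $F(p)$, $p\ge2$, go back to Brown \cite{Brown}; the first of
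them is Richard Thompson's group $F=F(2)$. We measure their growth in
the standard generators $x_0$, \dots, $x_{p-1}$. For $p=2$, Burillo
\cite{Bur} computed the growth series of the positive elements, and Belk
and Brown \cite{BB} gave a second derivation by forest diagrams. Guba
\cite{Gu} used a normal form of Guba and Sapir \cite{GS} to show that
the growth rate of $F$ is at least $(3+\sqrt5)/2$.

Burillo and Guba \cite{BG} treated all $p$. They proved that the growth
rate $\zeta_p$ of the positive monoid $F_+(p)$, in the word metric of
the group, satisfies
$$
(\zeta^2-1)^{p-1}(\zeta^2+\zeta-1)=\zeta^{2p},
$$
that $p<\zeta_p<p+1/2$, and that $\zeta_p-p\to1/2$. They also proved
that the growth rate of $F(p)$ is at least the root
$\xi_p=(p-1/2)/\ln2+1/2+o(1)$ of
$$
(2\xi-1)(\xi-1)^{p-1}=\xi^p.
$$

Their two proofs are independent. The first takes as given Fordham's
length formula for $F(p)$, published in \cite{FC}, and solves a
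nonlinear system for $p+2$ generating functions. G\'omez Reynolds
\cite{GR} has recently given a forest version of the length formula; it
is verified by examining the effect of each generator on a table of
weights. The second proof constructs a complete rewriting system on the
infinite generating set, translates its irreducible words into a regular
language, and counts paths in an automaton with $2p+1$ states.

Our aim is to prove both theorems without these tools. We work with
words that pass once through a forest from left to right, splitting and
joining trees on the way. We call them sweeps. A reduced sweep can be
read off from the forest it builds, and a stack argument shows that
sweeps which only join are geodesic. Both counts then lead to the same
equation,
\begin{equation}\label{main}
t(1+v+\cdots+v^{p-1})=1.
\end{equation}
Its solution is $t=1/\zeta_p$ when $v=1/(1-t^2)$, and $t=1/\xi_p$ when
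$v=1/(1-t)$. We use no fact about $F(p)$ except its presentation. Beyond
calculus, we need only Fekete's lemma and the strong law of large
numbers.

Several ingredients have known sources. Our forests are a form of the
two-way forest diagrams of \cite{BB,GR}, with trees taken from a
coloured version of Higman's algebra \cite{Hig}. Reduced sweeps, written
in the generators, belong to the regular language of \cite{GS,BG}, and
they encode trees by the usual prefix and postfix notations.
Lemma~\ref{length} is a special case of the formulas of \cite{FC,GR},
stated differently; compare also \cite{Gu,HST}. The idea that length
counts forced moves of a pointer is in \cite{BB}. The
inclusion--exclusion is the simplest case of the method of Goulden and
Jackson \cite{GJ}. What we add is the stack proof of Lemma~\ref{length}
and the decomposition into blocks that gives (\ref{main}). The normal
forms for arbitrary elements and the rationality question, also studied
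in \cite{BG}, are not needed and are not treated here.

Section~\ref{prel} defines the action on forests. Section~\ref{sweeps}
shows that different reduced sweeps give different elements, and
Section~\ref{pos} computes the lengths of positive elements. The two
theorems are obtained in Sections~\ref{monoid} and~\ref{group}.

\section{Preliminaries}\label{prel}

Fix $p\ge2$ and put $q=p-1$. We take
$$
F(p)=\langle\,x_0,x_1,\ldots\mid x_jx_i=x_ix_{j+q}\ (i<j)\,\rangle
$$
as the definition of the group, and let $F_+(p)$ be the submonoid
generated by all the $x_i$. For $y_i=x_i^{-1}$ the relations become
\begin{equation}\label{rel}
y_iy_j=y_{j+q}y_i\qquad(i<j).
\end{equation}

Let $|g|$ be the length of $g$ in $x_0^{\pm1}$, \dots, $x_q^{\pm1}$. The
\emph{growth rate} of an infinite set $X\subseteq F(p)$ is
$$
\limsup_{n\to\infty}\ \#\{\,g\in X:|g|\le n\,\}^{1/n}.
$$
It is the reciprocal of the radius of convergence of
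$\sum_{g\in X}t^{|g|}$. For $X=F(p)$ the upper limit is a limit, by
submultiplicativity, and we shall see that the same holds for $F_+(p)$.
Since inversion preserves length, we may replace $F_+(p)$ by the monoid
$P$ generated by all the $y_i$.

An \emph{atom} is an interval $[k/p^n,(k+1)/p^n]$ with $k\in\zz$,
$n\ge0$. Its \emph{pieces} are its $p$ equal parts, taken from left to
right. We colour atoms by residues modulo $q$: the atom $e_k=[k,k+1]$
has colour $k$, and the pieces of an atom of colour $c$ have colours
$c,c+1,\ldots,c+q$.

A \emph{tree of colour $c$} is defined inductively. It is either an atom
of colour $c$, or a tuple $(T_0,\ldots,T_q)$ of trees of colours
$c,\ldots,c+q$ which is not the tuple of pieces of an atom. Trees of the
second kind are \emph{compound}. Subtrees and leaves have their usual
meaning, so the leaves are atoms.

To \emph{join} trees of colours $c,\ldots,c+q$ is to form their tuple,
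unless they are the pieces of an atom. In that case their join is this
atom, and we speak of a \emph{collapse}. Joining is a bijection from all
tuples with these colours onto the trees of colour $c$. Its inverse is
called \emph{splitting}.

A \emph{forest} is a sequence $(T_k)_{k\in\zz}$ whose entry $T_k$ is a
tree of colour $k$. Let the $y_i$ act on forests on the right as
follows.
\begin{itemize}
\item The letter $y_0$ moves every entry $q$ places to the left.
\item For $i\ge1$, the letter $y_i$ joins $T_i,\ldots,T_{i+q}$ and puts
the result in position $i$. Earlier entries stay in place, and later
entries move $q$ places to the left.
\end{itemize}
These maps are bijections. Each side of (\ref{rel}) joins the original
entries $T_{j+q},\ldots,T_{j+2q}$, and also joins $T_i,\ldots,T_{i+q}$
(if $i\ge1$) or shifts the forest (if $i=0$). So $F(p)$ acts on forests.
We shall apply its elements to the forest $E=(e_k)_{k\in\zz}$.

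\section{Sweeps and the elements they represent}\label{sweeps}

For $1\le r\le q$ put $z_r=y_0^{-1}y_r$. This element joins the entry in
position $r$ with its $q$ left neighbours. The result is again in
position $r$, and the entries to its right do not move. The element
$x_r$ splits the entry in position $r$ and leaves the first part there.

A \emph{block} is a formal word
$$
y_0\,(x_1^{a_1}z_1^{c_1})\cdots(x_q^{a_q}z_q^{c_q}),
\qquad a_r,c_r\ge0,
$$
in the letters $y_0$, $x_r$, $z_r$. Its $q$ bracketed factors, empty or
not, are its \emph{steps}. A \emph{sweep} is a concatenation of zero or
more blocks. It is \emph{reduced} if it has no subword $x_ry_0z_r$.

The \emph{cost} $\|w\|$ of a sweep is the sum of the costs of its
letters. The letters $y_0$ and $x_r$ cost $1$. A letter $z_r$ costs $0$
if it directly follows $y_0$, and $2$ otherwise. Cost is additive over
blocks, and $|w|\le\|w\|$ because $y_0z_r=y_r$.

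\begin{lem}\label{unique}
Different reduced sweeps represent different elements of $F(p)$.
\end{lem}

\begin{proof}
We apply a reduced sweep $w$ to $E$ and recover $w$ from $Ew$. During a
step $x_r^az_r^c$, call the entry in position $r$ \emph{current}. The
step splits the current entry $a$ times, and then joins the current
entry with its $q$ left neighbours $c$ times. At the start of the next
step its right neighbour becomes current; between blocks this is the
effect of $y_0$. The first current entry is $e_{q+1}$. Entries to the
right of the current one are always atoms, so only atoms are ever split.

We claim that no collapse occurs. Otherwise, let the first collapse
produce the atom $I$. Until then the leaves subdivide the real line, and
this subdivision changes only by splitting. So the pieces of $I$ were
created earlier, when a letter $x_r$ split $I$. They must all remain
entries until the collapse, since a piece that is split or put into a
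compound tree cannot be restored before then. During this time the
current entry runs from the first piece to the last, and any letter
$x_s$ or $z_s$ would destroy it. Hence no such letter lies between the
split and the collapse, which are $q$ steps apart. Thus $w$ contains
$x_ry_0z_r$, a contradiction.

Let $L_0=e_q,L_1,L_2,\ldots$ be the consecutive leaves of $Ew$ from
$e_q$ on. The atom that is current after the splits of the $j$th step is
never split again, and the next step starts with the adjacent atom. By
induction, the former atom is $L_j$. So the number of steps is the index
of the last leaf of the entry of $Ew$ in position $q$.

Suppose that the steps before the $j$th are known, and let the $j$th be
$x_r^az_r^c$. We know the atom with which it starts, and this atom is
$p^a$ times as long as $L_j$. This gives $a$. Finally, $c$ is the number
of compound subtrees of $Ew$ whose last leaf is $L_j$.
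\end{proof}

\section{Positive words and their lengths}\label{pos}

A sweep is \emph{plain} if it has no letters $x_r$. Plain sweeps are
reduced. A plain sweep is a \emph{ballot sweep} if each of its prefixes
has at least as many letters $y_0$ as letters from
$\{z_1,\ldots,z_q\}$.

\begin{lem}\label{form}
Every ballot sweep represents an element of $P$. Every element of $P$
can be written as $wy_0^{-m}$, where $w$ is a plain sweep, $m\ge0$, and
$w$ ends with some $z_r$ if $m>0$.
\end{lem}

\begin{proof}
By (\ref{rel}),
\begin{equation}\label{move}
y_0^{d+1}z_r=y_{r+dq}\,y_0^d\qquad(d\ge0).
\end{equation}
In a ballot sweep this identity removes all the letters $z_r$, one by
one from the left. This proves the first statement.

Let $g\in P$. By (\ref{rel}) we can write
$g=y_{i_1}\cdots y_{i_k}y_0^s$ with $s\ge0$ and all $i_l\ge1$. Choose
such an expression with $i_1+\cdots+i_k$ minimal. The case $k=0$ is
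clear, so let $k\ge1$. We have $i_{l+1}\ge i_l-q$, since otherwise
(\ref{rel}) would lower the sum. Write $i_l=r_l+d_lq$ with
$1\le r_l\le q$. Then (\ref{move}) gives
$$
g=y_0^{d_1+1}z_{r_1}\,y_0^{d_2-d_1+1}z_{r_2}\cdots
y_0^{d_k-d_{k-1}+1}z_{r_k}\,y_0^{s-d_k}.
$$
Here $(d_{l+1}-d_l+1)q\ge r_l-r_{l+1}>-q$. So the exponent between
$z_{r_l}$ and $z_{r_{l+1}}$ is nonnegative, and it is zero only if
$r_l\le r_{l+1}$. Thus the word up to $z_{r_k}$ is a plain sweep. If
$s\ge d_k$, we include the last factor in the sweep as well.
\end{proof}

\begin{lem}\label{length}
If $w$ and $m$ are as in Lemma~\ref{form}, then $|wy_0^{-m}|=\|w\|+m$.
\end{lem}

\begin{proof}
Only the lower bound needs proof. Let $w$ have $n$ blocks and $h$
occurrences of subwords of the form $z_rz_s$, so that $\|w\|=n+2h$. Let
$u$ be any word in $y_0^{\pm1},\ldots,y_q^{\pm1}$ that represents
$wy_0^{-m}$, and let $N$ of its letters have exponent $-1$. The
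homomorphism to $\zz$ that sends every $y_i$ to $1$ sends $z_r$ to $0$.
Hence $u$ has $n-m+2N$ letters, and we must show that $N\ge h+m$.

Group the entries of a forest beyond position $q$ into \emph{cells}
$$
(T_{q+1},\ldots,T_{2q}),\quad(T_{2q+1},\ldots,T_{3q}),\quad\ldots
$$
and regard the cells as a stack with the first one on top. Each of
$y_0,\ldots,y_q$ pops the top cell and leaves the other cells intact.
Each inverse letter pushes one cell. Now apply $u$ to $E$, letter by
letter. The original cells consist of atoms, so any cell containing a
compound tree has been pushed. We shall find $h$ pushed cells that are
later popped, and $m$ that are not.

Take a subword $z_rz_s$ of $w$; here $r\le s$. When $w$ acts on $E$, this
$z_r$ forms a compound tree $T$. Then $z_s$ forms a compound tree
$U=(U_0,\ldots,U_q)$ of colour $s$ with $U_{q+r-s}=T$. The tree $U$ is a
subtree of $Eu=Ewy_0^{-m}$. Shifts and splits create no new compound
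subtrees, so some letter $y_i$ of $u$, $1\le i\le q$, forms $U$ by a
join. Comparing colours gives $i=s$. Just before this letter, $T$ is
therefore in position $q+r$, which belongs to the top cell. So the
letter pops a pushed cell. The $h$ occurrences give trees $U$ with
different sets of leaves, and hence $h$ different letters of $u$.

If $m>0$, then $w$ ends with some $z_r$, so the entry of $Eu$ in
position $r+mq$ is compound. Thus the $m$th cell of the final stack was
pushed, and so were the $m-1$ cells above it. This proves $N\ge h+m$.
\end{proof}

For example, let $p=3$. The sweep $y_0\cdot y_0z_1z_2$ represents
$y_3y_2$ and builds $U=(e_2,T,e_6)$, where $T=(e_3,e_4,e_5)$. Of the
letters $y_1$, $y_2$, only $y_2$ can form $U$, and it needs $T$ in
position $3$, on the stack. So one push is forced, and $|y_3y_2|=4$.

\section{The growth rate of $F_+(p)$}\label{monoid}

Let $\Phi(t)$ be the generating function of plain blocks by cost, and
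put $v=1/(1-t^2)$. The block $y_0$ contributes $t$. Any other plain
block consists of some $y_0z_r$ followed by arbitrary powers of
$z_r,\ldots,z_q$, and those with a given $r$ contribute $tv^{q-r+1}$.
Therefore
$$
\Phi(t)=t(1+v+\cdots+v^q)=t+\frac{v^q-1}{t}.
$$
This function increases from $0$ to $\infty$ on $(0,1)$, so there is
exactly one $\tau\in(0,1)$ with $\Phi(\tau)=1$. Since $v>1$, we have
$\tau<1/p$.

For $0<t<\tau$, Lemmas~\ref{form} and~\ref{length} give
$$
\sum_{g\in P}t^{|g|}\le\sum_{m\ge0}t^m\sum_{n\ge0}\Phi(t)^n<\infty.
$$
So the growth rate of $P$ is at most $1/\tau$.

For the opposite inequality, choose plain blocks independently at
random, giving the block $b$ probability $\tau^{\|b\|}$. For $k\ge1$
there are $\binom{k+q-1}{k}$ plain blocks with $k$ letters after $y_0$,
each of cost $2k-1$. The mean number of letters $z_r$ in a block is thus
$$
\sum_{k\ge1}k\binom{k+q-1}{k}\tau^{2k-1}=\frac{q\tau}{(1-\tau^2)^p}<1,
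$$
because $(1-\tau^2)^p\ge1-p\tau^2>q/p>q\tau$. By the strong law of large
numbers, the excess of letters $y_0$ over letters $z_r$ in the first $n$
blocks tends to $+\infty$ almost surely. So for some integer $K\ge0$,
with probability at least $1/2$, it never falls below $-K$. Within a
block the excess is least at one of the two ends. Hence, for every $n$,
the plain sweeps $w$ with $n$ blocks for which $y_0^Kw$ is a ballot
sweep satisfy $\sum\tau^{\|w\|}\ge1/2$. Summing over $n$, we get
$$
\sum_{l\ge0}\beta_l\tau^l=\infty,
$$
where $\beta_l$ is the number of ballot sweeps of cost $l$.

Concatenation shows that $\beta_{k+l}\ge\beta_k\beta_l\ge1$. By Fekete's
lemma $\beta_l^{1/l}$ has a limit, which must be at least $1/\tau$. By
Lemmas~\ref{unique} and~\ref{form}, $P$ has at least $\beta_l$ elements
of length at most $l$. So the growth rate of $P$ exists as a limit and
equals $\zeta=1/\tau$.

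It remains to locate $\zeta$. The equation $\Phi(\tau)=1$ can be written
in either of the forms
$$
(1-\tau^2)^q(1+\tau-\tau^2)=1,\qquad\qquad
\zeta-p=\sum_{r=1}^q(v^r-1),
$$
where now $v=1/(1-\tau^2)$. For $1\le r\le q$, Bernoulli's inequality
gives $1+r\tau^2\le v^r\le1/(1-r\tau^2)$. Since $\zeta^2-r>p^2-p=pq$, it
follows that
$$
\frac r{\zeta^2}\le v^r-1\le\frac r{\zeta^2-r}<\frac r{pq}.
$$
Summing over $r$ yields $pq/(2\zeta^2)\le\zeta-p<1/2$. In particular
$\zeta/p\to1$ as $p\to\infty$, so the left side tends to $1/2$. This
proves the first theorem of Burillo and Guba.

\begin{thm}\label{thmA}
For every $p\ge2$, the growth rate of $F_+(p)$ in the word metric of
$F(p)$ with generators $x_0$, \dots, $x_{p-1}$ is the unique root
$\zeta_p>1$ of
$$
(\zeta^2-1)^{p-1}(\zeta^2+\zeta-1)=\zeta^{2p}.
$$
It satisfies $p<\zeta_p<p+1/2$, and $\zeta_p-p\to1/2$ as $p\to\infty$.
\end{thm}

\section{A lower bound for the growth rate of $F(p)$}\label{group}

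We now count all reduced sweeps. A \emph{marked sweep} is a sweep $w$
together with a set of occurrences of subwords $x_ry_0z_r$ in it. Give it
weight $(-1)^jt^{\|w\|}$, where $j$ is the number of marked occurrences.
The weights of the markings of $w$ add up to $t^{\|w\|}$ if $w$ is
reduced, and to $0$ otherwise.

Two such occurrences cannot overlap, so we may regard a marked
$x_ry_0z_r$ as a single letter $u_r$ of weight $-t^2$. Cut a marked sweep
before every remaining $y_0$. Since $u_r$ begins with $x_r$ and ends
with $z_r$, this identifies marked sweeps with arbitrary finite
sequences of segments
$$
y_0\,(x_1^{a_1}u_1^{\varepsilon_1}z_1^{c_1})\cdots
(x_q^{a_q}u_q^{\varepsilon_q}z_q^{c_q}),
\qquad a_r,c_r\ge0,\quad\varepsilon_r\in\{0,1\}.
$$
If every displayed $z_r$ cost $2$, each bracket would contribute
$$
v=\frac1{1-t}\cdot(1-t^2)\cdot\frac1{1-t^2}=\frac1{1-t},
$$
and the segments would have total weight $tv^q$. This needs correction
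only for segments that begin with $y_0z_r$. For a given $r$ their true
total weight is $tv^{q-r}/(1-t^2)$, and we have counted $t^2$ times this
amount. So we must add $tv^{q-r}$ for each $r$. The total weight of the
segments is
$$
\Psi(t)=t(1+v+\cdots+v^q)=t+v^q-1,
$$
and we have the identity of formal power series
$$
\sum_{w\text{ reduced}}t^{\|w\|}=\sum_{n\ge0}\Psi(t)^n.
$$

The series $\Psi$ has nonnegative coefficients and increases from $0$ to
$\infty$ on $(0,1)$. Let $\theta\in(0,1)$ be the solution of
$\Psi(\theta)=1$, that is, of
$$
(2-\theta)(1-\theta)^q=1.
$$
Lemma~\ref{unique} and the inequality $|w|\le\|w\|$ give
$$
\sum_{g\in F(p)}\theta^{|g|}\ge\sum_{n\ge0}\Psi(\theta)^n=\infty.
$$
So the growth rate of $F(p)$ is at least $\xi=1/\theta$. As before,
$v>1$ implies $\theta<1/p$. Hence, as $p\to\infty$,
$$
p-1=\frac{\ln(2-\theta)}{-\ln(1-\theta)}
=\frac{\ln2}{\theta}-\frac{\ln2}2-\frac12+O(1/p).
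$$
Solving for $1/\theta$, we obtain the second theorem of Burillo and
Guba.

\begin{thm}\label{thmB}
For every $p\ge2$, the growth rate of $F(p)$ in the generators $x_0$,
\dots, $x_{p-1}$ is at least the unique root $\xi_p>1$ of
$$
(2\xi-1)(\xi-1)^{p-1}=\xi^p.
$$
As $p\to\infty$,
$$
\xi_p=\frac{p-\frac12}{\ln2}+\frac12+O(1/p).
$$
\end{thm}

For $p=2$ the two theorems give Burillo's value $\zeta_2=2.2469\ldots$
and Guba's bound $\xi_2=(3+\sqrt5)/2$. Elder, Fusy and Rechnitzer
\cite{EFR} conjectured, on numerical evidence, that $\xi_2$ is the exact
growth rate of $F$. Our argument does not decide whether the bound of
Theorem~\ref{thmB} is sharp for any $p$.

\end{document}
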